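# Universality Problems for Timed and Limit-Average Automata with Frequency Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A timed automaton accepts a word with frequency above $\lambda$ if one of its runs spends more than a proportion $\lambda$ of the time in accepting locations. This proportion may be measured by an upper or by a lower limit. In discrete time, universality of such languages is the strict universality problem for nondeterministic limit-average automata, whose decidability was open. We show that it is decidable for the lower limit and undecidable for the upper limit. We then consider positive frequency in dense time. Universality over non-Zeno words is undecidable with one clock. When the number of events per time unit is bounded, universality and inclusion for the upper limit are decidable with any number of clocks.

## 1 Introduction

Timed automata [1] describe real-time systems and also serve as specifications. Checking that a system meets a nondeterministic specification is an inclusion problem, and its simplest instance is universality.

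Bertrand, Bouyer, Brihaye and Stainer [2] gave timed automata a quantitative acceptance condition. The *frequency* of a run is the upper limit of the proportion of time it spends in accepting locations, and a word is accepted if it has a run of positive frequency. For one clock they decided emptiness, universality of deterministic automata, and universality over Zeno words. For two clocks they proved universality undecidable. They left open the case of non-Zeno words, and asked for a study of several clocks and of frequencies above a given threshold. Stainer [19] later studied the frequencies of forgetful automata with several clocks.

The threshold question contains an open problem about untimed systems. A nondeterministic limit-average automaton [5] maps a word to the supremum of the mean payoffs of its runs. Degorre et al. [9] proved that one cannot decide whether all words have value *at least* $\lambda$. Whether one can decide that all words have value *greater than* $\lambda$ is listed as open by Henzinger et al. [11] and by Boker [4]. The corresponding games are undecidable when the player who chooses the letters receives observations [9, 14]. The problem is also undecidable when restricted to ultimately periodic words [11]. On finite words, weighted automata can be compared approximately [7], which does not determine what happens at the threshold.

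Our main contribution is the solution of this problem. The answer depends on the choice between the upper and the lower limit, which [2] regards as arbitrary. For the lower limit the problem is **decidable**, even relative to an $\omega$-regular language. The reason is a uniformity property: if every word has a run with mean above $\lambda$, then every word has a run that eventually exceeds $\lambda$ on all windows of one computable length. For the upper limit the problem is **undecidable**, and so is threshold universality for timed automata without any clock.

We then turn to the threshold $0$ in dense time. Universality over non-Zeno words is undecidable with one clock, which answers the question of [2]. Under bounded variability, in the sense of Wilke [20], we decide universality and inclusion for arbitrary timed automata. For the semantics of [2], a positive threshold and unbounded variability are thus two independent sources of undecidability, and without them any number of clocks can be handled.

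Several tools are borrowed. Both decidability proofs use Simon's factorization forests [17], in the tradition of his work on limitedness [18]. Window conditions come from [6], and rounding of dates from [12]. Lemma 3 is close to the big-O problem for max-plus automata [8]. The use of Hooper's theorem [13] for piecewise linear dynamics follows [3]. The one-clock result needs only a known encoding of faulty machines [15, 16], with the observation that it produces only the frequencies $0$ and $1$.

## 2 Definitions and preliminaries

### 2.1 Timed automata and frequencies

A *timed word* is an infinite sequence $(\tau_0,a_0)(\tau_1,a_1)\cdots$ of delays $\tau_i>0$ and letters. Event $i$ occurs at date $\tau_0+\dots+\tau_i$. The word is *Zeno* if the dates are bounded, and *discrete* if the delays are integers. It is *$K$-bounded* if every interval $[t,t+1)$ contains at most $K$ events.

A *timed automaton* has finitely many locations, some of them initial, a set $F$ of accepting locations, and a finite set $X$ of clocks. Each edge carries a letter, a guard (a conjunction of comparisons between a clock and an integer), and a set of clocks to reset. A run starts in an initial location with all clocks at $0$. At step $i$ it waits $\tau_i$ time units in its location $\ell_i$, then takes an edge labelled $a_i$ whose guard holds.

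**Definition 1.** The *upper* and *lower frequency* of a run are the $\limsup$ and $\liminf$ of
$$\Big(\sum_{i\le n,\ \ell_i\in F}\tau_i\Big)\Big/\Big(\sum_{i\le n}\tau_i\Big).$$
We write $\overline L_{>\lambda}(\mathcal A)$, resp. $\underline L_{>\lambda}(\mathcal A)$, for the set of words having a run of $\mathcal A$ with upper, resp. lower, frequency greater than $\lambda$.

The positive-frequency language of [2] is $\overline L_{>0}(\mathcal A)$. The proportion of time spent in $F$ is monotone between consecutive events, so the limits may equally be taken over all dates.

### 2.2 Limit-average automata

A *weighted automaton* is a nondeterministic finite automaton with an integer weight on each transition. Its runs are the infinite paths from initial states. The weight of a finite path is the sum of its weights. The *upper* and *lower mean* of a run are the $\limsup$ and $\liminf$ of the average weights of its prefixes.

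*Strict universality* asks whether every word has a run with mean greater than a given rational. An affine change of the weights reduces this rational to $0$.

**Example 1.** Take two initial states with self-loops only. The letters $a,b$ have weights $3,-1$ at the first state and $-1,3$ at the second. Every word has a run of upper mean at least $1$. On $a^{1!}b^{2!}a^{3!}b^{4!}\cdots$, both runs have lower mean $-1$.

### 2.3 Factorizations

Fix an automaton with state set $Q$. Let $\mathrm{rel}(u)$ be the set of pairs of states joined by a path on the finite word $u$. We use morphisms $h$ from nonempty words onto a finite semigroup $\mathbb S$ such that $h(u)$ determines $\mathrm{rel}(u)$, so $\mathrm{rel}(s)$ makes sense for $s\in\mathbb S$.

If $e\in\mathbb S$ is idempotent, then $\mathrm{rel}(e)$ is transitive. A *class* of $e$ is a maximal nonempty set $C$ with $C\times C\subseteq\mathrm{rel}(e)$. Consider a product of factors that all have image $e$. We use three facts freely.

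- Each factor joins any two states of a class.
- A path that starts and ends in a class $C$ is in $C$ at every boundary between factors.
- Any path crosses all but at most $|Q|$ factors from a class to the same class.

A *factorization tree* of $u$ is an ordered tree whose leaves spell $u$. Every inner node has either two children, or more than two children that all have the same idempotent image. Simon's theorem [17] states that every word has such a tree of height at most $9|\mathbb S|$.

## 3 Universality with a threshold

### 3.1 The lower limit

A finite or infinite path is *$N$-steady* if each of its finite segments of length at least $N$ has positive weight.

**Theorem 1.** *Given a weighted automaton and an $\omega$-regular language $L$, one can compute an integer $N$ such that the following are equivalent:*

1. *every word of $L$ has a run of positive lower mean;*
2. *every word of $L$ has a run with an $N$-steady suffix.*

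*These properties are decidable. In particular, strict universality is decidable for the lower mean.*

Let $W\ge1$ bound the absolute values of the weights, and fix a Büchi automaton for $L$. Let $h(u)$ record $\mathrm{rel}(u)$, the pairs of states of the Büchi automaton joined on $u$, and those joined through an accepting state. Replacing the factors of an infinite word by factors with the same images preserves membership in $L$.

The following notion describes how a word can force the average of a path down.

**Definition 2.** A pair $(s,S)$ with $s\in\mathbb S$ and $S\subseteq\mathrm{rel}(s)$ is a *trap* if, for all $\varepsilon>0$ and $n_0$, there is a word $u$ with $h(u)=s$ and the following property. Every path on $u$ whose pair of endpoints is not in $S$ has a prefix of some length $n\ge n_0$ and weight at most $\varepsilon n$.

Thus $S$ lists the ways to escape. The pair $(s,\mathrm{rel}(s))$ is always a trap, and enlarging $S$ preserves traps.

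A class $C$ of an idempotent $e$ is *dead* if $(e,\mathrm{rel}(e)\setminus (C\times C))$ is a trap, and *alive* otherwise. Let $S_e$ be the set of pairs $(p,q)$ such that $(p,r),(r,q)\in\mathrm{rel}(e)$ for some $r$ in an alive class. The algorithm never has to compute these objects.

**Lemma 1.**

- *(a) If $(s,S)$ and $(s',S')$ are traps, so is $(ss',SS')$, where $SS'$ is the composition of relations.*
- *(b) Let $C$ be an alive class of $e$. Every trap $(e,S)$ meets $C\times C$. Every word $v$ with $h(v)=e$ has a power labelling a cycle of positive weight at a state of $C$.*
- *(c) The pair $(e,S_e)$ is a trap.*

*Proof.* (a) Take $u$ from the first trap, with parameters $\varepsilon$ and $n_0$. Take $u'$ from the second, with parameters $\varepsilon/2$ and $\max(n_0,2W|u|/\varepsilon)$. A path on $uu'$ with endpoints outside $SS'$ has its first part outside $S$ or its second part outside $S'$. Either case gives the required prefix.

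(b) A trap that misses $C\times C$ would show that $C$ is dead. Suppose that no power of $v$ labels a positive cycle at a state of $C$. By removing cycles, we see that every path on $v^k$ from $C$ to $C$ has weight at most $|Q|W|v|$. The words $v^k$ with $k$ large then show that $C$ is dead.

(c) Multiply $(e,\mathrm{rel}(e))$ by the traps $(e,\mathrm{rel}(e)\setminus(C\times C))$ of all dead classes, obtaining a trap $(e,S)$. A sequence of $|Q|$ steps of $S$ repeats a state. Between the two occurrences, all intermediate states lie in one class, including those inside a step of $S$. This class cannot be dead. Hence $S^{|Q|}\subseteq S_e$, and (a) concludes. ∎

The theorem rests on the next lemma. It says that the pairs of states that a word cannot join steadily can all be trapped.

**Lemma 2.** *One can compute $N$ such that, for every nonempty finite word $u$, there is a trap $(h(u),S)$ in which every pair of $S$ is joined by an $N$-steady path on $u$.*

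*Proof of Theorem 1.* Take $N$ from Lemma 2, assume (1), and let $w\in L$. By Ramsey's theorem, $w=xu_1u_2\cdots$, where all $u_i$ have the same idempotent image $e$. Let $P$ be the set of states reachable on $xu_1$. Reading further words of image $e$ leaves this set unchanged.

We claim that every trap $(e,S)$ contains a pair starting in $P$. Otherwise, build a word $xu_1v_2v_3\cdots$ as follows. If $t$ letters have been written before $v_i$, take $v_i$ from the trap with $\varepsilon=1/i$ and $n_0=it$. This word is in $L$. For every $i$, each of its runs has a prefix ending in $v_i$ whose average is at most $(W+1)/i$. This contradicts (1).

By the claim and Lemma 2, each word $u_2\cdots u_k$ labels an $N$-steady path from $P$. König's lemma gives an infinite such path, so (2) holds.

Now consider the property that every word of $L$ has a run in which, from some point on, all segments of length exactly $N$ have positive weight. It follows from (2). It implies (1), since such a run has lower mean at least $1/N$. It is also an inclusion between $\omega$-regular languages, because an automaton can store the last $N$ weights. It is therefore decidable. ∎

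*Proof of Lemma 2.* We begin with an estimate, valid for $N\ge\max(W,2)$.

> (∗) A concatenation of $N$-steady paths, at most $j$ of which have weight $\le0$, is $3(j+2)N^3$-steady.

Indeed, an $N$-steady path of positive weight and length $n$ has weight at least $n/(2N)$. This is clear if $n<N$; otherwise cut it into pieces with lengths in $[N,2N)$. An $N$-steady path of weight $\le0$ has length less than $N$, and so weight at least $-N^2$. A segment of the concatenation consists of $N$-steady paths, at most $j+2$ of which have weight $\le0$. If its length is $n\ge3(j+2)N^3$, its weight is therefore at least
$$\frac{n-(j+2)N}{2N}-(j+2)N^2>0 .$$

We argue by induction on the height of a factorization tree. For a letter $a$, take the trap $(h(a),\mathrm{rel}(a))$ and $N=\max(W,2)$. Suppose that $N$ works up to some height, and put
$$D=(2N^2)^{|Q|},\qquad k=DN^2+1,\qquad N'=3(k+3)N^3,\qquad N''=12N'^3 .$$
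We show that $N''$ works for the next height. By Simon's theorem, $9|\mathbb S|$ such steps suffice.

Let $u=u_1\cdots u_m$ be the factorization at the root, and let $(h(u_i),S_i)$ be the traps given by induction. Call a factor *short* if its length is less than $N$, and *long* otherwise. Every path on a short factor is $N$-steady. Every $N$-steady path on a long factor has positive weight. So if at most two factors are short, $S=S_1\cdots S_m$ works by (∗).

Otherwise $m\ge3$, and all factors have the same idempotent image $e$. Let $u_a$ and $u_b$ be the first and last short factors, and put
$$S=S_1\cdots S_{a-1}\;S_e\;S_{b+1}\cdots S_m .$$
By Lemma 1, $(e,S)$ is a trap.

Fix a pair of $S$. It provides $N$-steady paths of positive weight on the factors before $u_a$, ending in some state $p$. It also provides such paths on the factors after $u_b$, starting in some state $q$, with $(p,q)\in S_e$. So there is an alive class $C$ such that $u_a$ leads from $p$ to every state of $C$, and $u_b$ leads from every state of $C$ to $q$. It remains to cross $u_a\cdots u_b$.

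For a nonempty product $v$ of factors, let $\mathrm{best}(v)$ be the largest weight of a path on $v$ from $C$ to $C$.

*Claim. If $v$ contains more than $jD$ short factors, then $\mathrm{best}(v)>j$.*

For $j=0$ this follows from the positive cycle of Lemma 1(b). Let $j\ge1$. At each boundary between factors of $v$, consider the vector $x\in\mathbb Z^C$, where $x_r$ is the largest weight of a path from $C$ to $r$ on the prefix read so far. This vector and the next factor determine the next vector, and adding a constant to $x$ adds the same constant to the next vector.

Just after a short factor, any two entries of $x$ differ by less than $2N^2$, because that factor joins all pairs of $C$. Up to an additive constant, there are at most $D$ such vectors. So two of the first $D+1$ short factors are followed by vectors $x$ and $x+\mu$, with $\mu\in\mathbb Z$.

Let $v'$ be the word between these two boundaries. Every path on $v'$ from $r$ to $r'$, both in $C$, has weight at most $x_{r'}-x_r+\mu$. Summing along the positive cycle that Lemma 1(b) gives for $v'$, we get $\mu\ge1$. Deleting $v'$ removes at most $D$ short factors and lowers $\mathrm{best}(v)$ by exactly $\mu$. The claim follows by induction on $j$.

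Cut $u_a\cdots u_{b-1}$ into consecutive *groups*. Each group starts with a short factor and contains $k+1$ short factors, except that the last group may contain fewer. The *tail* of a group is what follows its first factor. On each nonempty tail we choose a path from $C$ to $C$, as described below. The first factors of the groups, together with $u_b$, then connect these paths to one another and to $p$ and $q$.

- *The group has length less than $N'$.* Choose a best path on its tail. The path on the group is vacuously $N'$-steady. Unless the group is the last one, the claim gives the tail a weight greater than $N^2$, so the path on the group has positive weight.

- *The group has length at least $N'$.* For each maximal sequence $u_i\cdots u_j$ of long factors in it, $S_i\cdots S_j$ meets $C\times C$, by Lemma 1(a,b). Follow the corresponding $N$-steady paths, and connect them inside $C$ on the short factors. By (∗), the path on the group is $N'$-steady. Its length is at least $N'$, so its weight is positive.

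The whole path on $u$ is a concatenation of $N'$-steady paths. Only those on the last group and on $u_b$ can have weight $\le0$. By (∗), it is $N''$-steady. ∎

Since $N''\le N^{O(|Q|)}$, the final window length is at most triply exponential in the input, and the algorithm is elementary.

**Corollary 1.** *Let $\mathcal A$ be a timed Büchi automaton and $\mathcal B$ a timed automaton, both with any number of clocks, and let $\lambda$ be rational. It is decidable whether every discrete word accepted by $\mathcal A$ belongs to $\underline L_{>\lambda}(\mathcal B)$.*

*Proof.* Write $(\tau,a)$ as $\tau-1$ idle letters followed by $a$. On these codes a timed automaton is a finite automaton, since clock values above its largest constant can be identified. If $\lambda=p/q$ with $q>0$, give weight $q-p$ to the steps of $\mathcal B$ from $F$ and weight $-p$ to the others. Apply Theorem 1 with $L$ the set of codes of words accepted by $\mathcal A$. ∎

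### 3.2 The upper limit

Theorem 1 extends neither to the upper limit nor to dense time.

**Theorem 2.** *Fix a rational $0<\lambda<1$. The following problems are undecidable:*

- *(a) strict universality of weighted automata for the upper mean;*
- *(b) universality of $\overline L_{>\lambda}(\mathcal A)$ for $\mathcal A$ without clocks, over discrete, $K$-bounded, non-Zeno, Zeno, or all timed words;*
- *(c) universality of $\underline L_{>\lambda}(\mathcal A)$ over non-Zeno words, for $\mathcal A$ with one clock.*

*Proof.* A Turing machine is *immortal* if it runs forever from some configuration, where the state and the bi-infinite tape are arbitrary. Immortality is undecidable [13].

*From machines to cones.* Let the tape alphabet be $\{0,\dots,k-1\}$. The maps $f_a(x)=(2a+x)/(2k)$ send $[0,1]$ onto disjoint closed subintervals. Code a half-tape $a_0a_1\cdots$ by $f_{a_0}(f_{a_1}(\cdots))$. A tape becomes a point $(l,r)\in[0,1]^2$, where $r$ begins with the scanned cell.

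An instruction that reads $a$ and writes $b$ acts as follows, with $l,r\in[0,1]$:
$$\begin{aligned}(l,f_a(r))&\mapsto(f_b(l),r)&&\text{for a right move},\\ (f_c(l),f_a(r))&\mapsto(l,f_c(f_b(r)))&&\text{for a left move onto a cell containing }c.\end{aligned}$$
The graph of each such *move* is a rational polytope. An *orbit* is a sequence of points linked by moves with matching control states.

The machine is immortal if and only if there is an infinite orbit. One direction is clear. For the other, decode each real as a finite or infinite word by inverting the maps $f_a$ as long as possible. An infinite orbit then describes a computation that never leaves the decoded part of the tape. By compactness, a machine that is not immortal has no orbit with $T$ moves, for some $T$.

A *step* $\sigma$ is a move together with a factor $\gamma\in\{1,\frac12\}$. Put $\langle l,r\rangle=(1,1+l,1+r)$, and let
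$$K_\sigma=\big\{\,t\cdot(\langle l,r\rangle,\ \gamma\langle l',r'\rangle)\ :\ t\ge0,\ \text{the move sends }(l,r)\text{ to }(l',r')\,\big\}\subseteq\mathbb R^3\times\mathbb R^3 .$$
This cone is defined by finitely many computable inequalities $g_{\sigma,j}\le0$, where the $g_{\sigma,j}$ are integer linear forms.

*The automaton.* The letters are the pairs $(\sigma,i)$ with $i\in\{1,2,3\}$. A *block* is a word in $(\sigma,1)^+(\sigma,2)^+(\sigma,3)^+$. Its *vector* lists the durations of its three parts. A word is *well formed* if it is an infinite sequence of blocks with matching control states. Any other word has a forbidden first letter, has a forbidden pair of consecutive letters, or is eventually constant.

We let a weighted automaton read timed words by multiplying each weight by the corresponding delay, and we take means with respect to time. Unit delays give the usual semantics. Our automaton idles with weight $0$, and has three other options.

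- At the start of a block with step $\sigma$, it may *check* a form $g_{\sigma,j}$. It reads this block and the next, using the six coefficients of the form as weights, and then idles again.
- On seeing a format error, it may enter a sink of positive weight.
- It may enter a state of positive weight that reads only the current letter.

So every ill-formed word has a run of positive upper mean.

*Suppose that the machine is not immortal.* Take matching steps $\sigma_1,\dots,\sigma_T$ and nonnegative vectors $y_1,\dots,y_{T+1}$, not all zero. If $(y_i,y_{i+1})\in K_{\sigma_i}$ held for all $i$, then all $y_i$ would be nonzero and would describe an orbit with $T$ moves. So some form is positive. By compactness and homogeneity, there is $\varepsilon>0$ such that always
$$\max_{i\le T,\ j}\ g_{\sigma_i,j}(y_i,y_{i+1})\ \ge\ \varepsilon\sum_{i\le T+1}\|y_i\|_1 .$$
Cut a well-formed word into windows of $T+1$ blocks, and perform the best check in each. At the end of each window, the weight is at least $\varepsilon$ times the elapsed time. Hence every timed word has a run of positive upper mean.

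*Suppose that the machine is immortal,* with orbit $(l_i,r_i)_{i\ge1}$. We give three well-formed words on which all runs have upper mean at most $0$.

- Take $\gamma=1$ and vectors $\langle l_i,r_i\rangle$, with one event per part. This word is non-Zeno. Completed checks have weight $\le0$, and a check in progress has bounded weight.
- Take $\gamma=\frac12$ and vectors $2^{-i}\langle l_i,r_i\rangle$. This word is Zeno, and every run has total weight $\le0$.
- Take $\gamma=1$, unit delays, and vectors $\lfloor i\langle l_i,r_i\rangle\rfloor$. Each pair of consecutive vectors is at bounded distance from its cone, so a completed check has weight at most a constant. During block $i$, the accumulated weight is at most $O(i)$, while the elapsed time is $\Theta(i^2)$.

The last word proves (a).

*From weights to locations.* Choose $m\ge1$ such that $\lambda m$ is an integer and $0\le\lambda m+c\le m$ for every weight $c$ used in a check. Let the positive weight used for ill-formed words be $(1-\lambda)m$.

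The clockless automaton $\mathcal A$ treats each group of $m$ events as one event, with the first letter and the total delay of the group. To simulate a transition of weight $c$, which it guesses in advance, it spends any $\lambda m+c$ of the $m$ delays in $F$. By choosing the longest delays, it ensures at the end of each group that
$$\text{time in }F\ \ge\ \lambda\cdot\text{elapsed time}+\text{weight}/m .$$
So $\overline L_{>\lambda}(\mathcal A)$ contains all timed words when the machine is not immortal.

If the delays within each group are equal, equality holds for every run. Split each event of the three words above into $m$ equal events, and rescale the last word to unit delays. Groups have bounded duration, so all runs on these words have upper frequency at most $\lambda$. Discrete words are $1$-bounded, and (b) follows.

For (c), add a one-clock component that enters an accepting sink when some block lasts more than $5$ time units. The first word above has no such block. On a well-formed non-Zeno word without such a block, the windows have bounded duration. The run that performs the best checks then has lower frequency at least $\lambda+\varepsilon/m$. On ill-formed words, some run eventually stays in $F$. ∎

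**Remark 1.** Negating the weights turns these results into statements about blind mean-payoff games. The existence of a word whose runs all have mean $\ge0$ is decidable for the upper mean and undecidable for the lower mean.

## 4 Universality with positive frequency

We now take $\lambda=0$ in dense time, and start with the question left open in [2].

**Theorem 3.** *For one-clock timed automata, universality of $\overline L_{>0}(\mathcal A)$ is undecidable, both over non-Zeno words and over all timed words. The same holds for $\underline L_{>0}(\mathcal A)$.*

*Proof.* A counter machine is a finite graph whose edges are instructions $\mathsf{inc}\,c$, $\mathsf{dec}\,c$ or $\mathsf{zero}\,c$. A *faulty computation* is an infinite path from the initial state together with counter valuations $n_1,n_2,\dots$. Instruction $i$ must be enabled at $n_i$, and $n_{i+1}$ must be at least the result of applying it. It is undecidable whether some faulty computation visits a given set of target states infinitely often [10, 15].

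Use the instructions and the counter names as letters. A *row* is the sequence of events strictly between two consecutive integer dates. A non-Zeno word is a *code* if the following conditions hold.

1. Instructions occur exactly at dates $1,2,\dots$, and form a path from the initial state.
2. A row followed by $\mathsf{zero}\,c$ contains no $c$. A row followed by $\mathsf{dec}\,c$ contains some $c$.
3. Every counter letter has a copy exactly one time unit later, except possibly the first $c$ of a row followed by $\mathsf{dec}\,c$.
4. The row after $\mathsf{inc}\,c$ contains some $c$, and its first $c$ is not a copy.

Counting letters in the rows of a code gives a faulty computation. Conversely, every faulty computation has a code, since fresh letters can always be inserted before the required copies.

A non-Zeno word that is not a code shows this on a finite prefix, and one clock suffices to find the error. For (1), reset the clock at each instruction. For (3) and (4), guess the offending letter, reset the clock, and inspect the first event at which it is at least $1$. The remaining checks are untimed.

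Let $\mathcal A$ wait in non-accepting locations. It may verify an error and enter an accepting sink. It may also enter an accepting location that reads every letter except the instructions leading to a target state.

On a code that visits the target infinitely often, no infinite run enters $F$. Every other non-Zeno word has a run that eventually stays in $F$, with frequency $1$. A Zeno word has finitely many instructions, or two instructions less than one time unit apart, so it has a run of positive frequency. Hence $\mathcal A$ is universal if and only if no faulty computation visits the target infinitely often. ∎

Codes may have arbitrarily many events per time unit. Bounding this number restores decidability, whatever the number of clocks.

**Theorem 4.** *Given timed automata $\mathcal A$ and $\mathcal B$ and an integer $K$, it is decidable whether every $K$-bounded word of $\overline L_{>0}(\mathcal A)$ belongs to $\overline L_{>0}(\mathcal B)$. In particular, universality over $K$-bounded words is decidable.*

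*Proof (sketch).* A counterexample may need delays that tend to $0$, so it cannot simply be sampled. However, its clock valuations converge along a subsequence of integer dates. Having frequency $0$ is invariant under bi-Lipschitz changes of time, so the limit valuation can be moved onto a fixed grid.

Random rounding then gives cycles of a finite graph on which $\mathcal A$ spends a fixed proportion of the time in accepting locations, and $\mathcal B$ a vanishing one. The existence of such cycles is decided with factorization trees. Conversely, convex combinations turn these cycles into a real run. The full proof is in the appendix. ∎

## 5 Conclusion

Strict universality of nondeterministic limit-average automata is decidable for the lower limit and undecidable for the upper limit. The same split holds for timed automata in discrete time. For the dense-time semantics of [2], universality is undecidable with a threshold in $(0,1)$ and no clock, and with threshold $0$ and one clock. With threshold $0$ and bounded variability, even inclusion is decidable.

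We have not determined the exact complexity of the decidable problems, nor whether Theorem 4 holds for the lower frequency.

## Technical appendix

This appendix proves Theorem 4.

### An untimed lemma

Consider a weighted automaton over an alphabet $\Delta$, with weights in $\{0,1\}$. Some letters are *marked*, and $|u|_F$ is the number of marked letters in $u$. For $Z\subseteq Q\times Q$, let $\mathrm{cost}_Z(u)$ be the largest weight of a path on $u$ whose pair of endpoints is in $Z$, or $0$ if there is none.

A sequence of nonempty words $(u_i)$ is *$Z$-cheap* if $\mathrm{cost}_Z(u_i)/|u_i|\to0$ and, for some $c>0$, $|u_i|_F\ge c|u_i|$ for all $i$.

**Lemma 3.** *It is decidable whether a given regular language contains a $Z$-cheap sequence.*

*Proof.* Choose $h$ so that it also recognizes the language. Call $(s,Z)$ *feasible* if $h^{-1}(s)$ contains a $Z$-cheap sequence. It suffices to decide feasibility.

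Call $(s,Z)$ *exact* if $h^{-1}(s)$ contains a word $u$ with $|u|_F>0$ and $\mathrm{cost}_Z(u)=0$. Such words form a regular language, so exactness is decidable. It implies feasibility.

Suppose that $s=\alpha e\beta$, where $e$ is idempotent and $\alpha,\beta$ may be absent. Let $Z'$ be the union of the sets $C\times C$, over the classes $C$ of $e$ for which some $r\in C$ and $(p,q)\in Z$ satisfy $(p,r)\in\mathrm{rel}(\alpha e)$ and $(r,q)\in\mathrm{rel}(e\beta)$. We then write $(s,Z)\to(e,Z')$. We show that a pair is feasible if and only if it reaches an exact pair in this finite graph.

Let $(v_i)$ witness the feasibility of $(e,Z')$, and fix words $x,y$ with images $\alpha,\beta$. Then
$$\mathrm{cost}_Z(xv_i^ky)\le k\,\mathrm{cost}_{Z'}(v_i)+|Q||v_i|+|xy| .$$
Taking $k=i$ shows that $(s,Z)$ is feasible.

Conversely, let $(u_i)$ witness the feasibility of $(s,Z)$, with constant $c$. We use induction on a bound $H$ for the heights of their factorization trees. If some subsequence has bounded length, its costs are eventually $0$, and the pair is exact. So assume $|u_i|\to\infty$.

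Start at the root of the tree of $u_i$. As long as the first or last child holds at least a third of the marked letters of the current node, move to that child. For large $i$ this process does not reach a leaf. It stops at a node with children $v_1,\dots,v_m$, where $m\ge3$. The inner children $v_2,\dots,v_{m-1}$ hold at least $c'|u_i|$ marked letters, with $c'=c\,3^{-H}$.

Pass to a subsequence on which the resulting decomposition $s=\alpha e\beta$ is constant, and let $(s,Z)\to(e,Z')$ be the corresponding edge. Fix a class occurring in $Z'$. Best paths within this class on the inner children of even index extend to one path on $u_i$ with endpoints in $Z$. The same holds for odd indices. Hence
$$\sum_{1<j<m}\mathrm{cost}_{Z'}(v_j)\le2|Q|\,\mathrm{cost}_Z(u_i).$$
The inner children with $|v_j|_F\ge c'|v_j|/2$ have total length at least $c'|u_i|/2$. One of them therefore satisfies
$$\frac{\mathrm{cost}_{Z'}(v_j)}{|v_j|}\le\frac{4|Q|}{c'}\cdot\frac{\mathrm{cost}_Z(u_i)}{|u_i|}.$$
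These children, one for each $i$, witness the feasibility of $(e,Z')$ with smaller height. The induction hypothesis concludes. ∎

### A normal form

Let $M$ bound the constants of $\mathcal A$ and $\mathcal B$, and count date $0$ as an event. In a $K$-bounded word, only the last $K(M+1)$ events can lie within $M$ time units of the current one. Give $\mathcal A$ that many extra clocks, reset in rotation. With them it checks $K$-boundedness, and records in each edge how the ages of these events compare with $0,\dots,M$.

We can then replace $\mathcal B$ by a finite automaton that reads the edges of $\mathcal A$. For each of its former clocks, it remembers which recent event, if any, last reset it.

Next add a clock $z$ to $\mathcal A$, store the integer parts of clocks up to $M$ in the locations, and reset each clock whenever it reaches $1$. This requires *silent* edges, on which $\mathcal B$ does not move. Frequencies are unchanged. Each edge now tests $x=1$ for some clocks, which it resets, and $x<1$ for all others. The clock $z$ is reset exactly at integer dates, and runs take at most $K'=K+|X|$ edges per time unit.

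A *counterexample* is a run of $\mathcal A$ with infinitely many non-silent edges and positive upper frequency, along which every run of $\mathcal B$ has frequency $0$. We must decide whether one exists.

A *round* is a finite path of $\mathcal A$ whose last edge resets $z$. For a round $\pi$, let $\mathrm{Reach}(\pi)$ be the set of pairs $(v,v')$ of valuations in $[0,1)^X$, with $v(z)=0$, such that $\pi$ can be executed from $v$ to $v'$.

Write each date, including the reset dates $-v(x)$, as an integer plus an *offset* in $(0,1]$. The path determines the integers, so all timing constraints are order constraints between offsets. Thus membership in $\mathrm{Reach}(\pi)$ depends only on the order type of the coordinates of $(v,v')$. There are finitely many such relations. The rounds with a given relation form an effectively regular set, since a finite automaton can track the possible order types of the initial and current offsets.

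Let $d=|X|+1$. The *grid graph* $\mathcal G$ has as vertices the pairs of a location and a valuation in $\{0,\frac1d,\dots,1\}^X$. Its transitions are *ticks*, which let time $1/d$ elapse, and the edges of $\mathcal A$, taken without delay and with $x<1$ relaxed to $x\le1$.

Let $\Delta$ be the set of these transitions, and mark the ticks in accepting locations of $\mathcal A$. The automaton $\mathcal B$ reads a tick without moving, with weight $1$ if its state is accepting. All its other weights are $0$.

### From runs to the grid graph, and back

**Lemma 4.** *A counterexample exists if and only if there are a vertex $(\ell,v^*)$ of $\mathcal G$ with $v^*(z)=0$, a valuation $v$, a real $\kappa\in(0,1)$, a set $P$ of states of $\mathcal B$, a relation $R$ between valuations, and an idempotent relation $e$ on the states of $\mathcal B$, such that:*

1. *some finite run of $\mathcal A$ ends in $(\ell,v)$ at an integer date, and $P$ is the set of states that $\mathcal B$ reaches along it;*
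2. *$(v,\ \kappa v+(1-\kappa)v^*)\in R$;*
3. *the language $U$ contains a $Z$-cheap sequence.*

*Here $Z$ is the union of the sets $C\times C$ over the classes $C$ of $e$ that are reachable from $P$ by $e$. The language $U$ consists of the cycles $u$ of $\mathcal G$ at $(\ell,v^*)$ with $\mathrm{rel}(u)=e$ whose edges form a round $\pi$, not entirely silent, with $\mathrm{Reach}(\pi)=R$.*

Theorem 4 follows from this lemma. There are finitely many choices of $\ell,v^*,P,R,e$. For each choice, the valuations satisfying (1) form a computable union of regions [1]. So the existence of $v$ and $\kappa$ satisfying (1) and (2) is a sentence of the decidable theory of the real field. The language $U$ is regular, so Lemma 3 decides (3).

*Proof of Lemma 4.* **Assume (1)–(3).** Repeat each cycle of the cheap sequence often enough to obtain cycles $w_0,w_1,\dots$ with $|w_j|=o(|w_0\cdots w_{j-1}|)$.

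The round of $w_j$ has two executions of the same duration. One is the relaxed execution $w_j$, from $v^*$ to $v^*$. The other is a real execution from $v$ to $\kappa v+(1-\kappa)v^*$, given by (2). Combine their delays with coefficients $1-\kappa^j$ and $\kappa^j$ respectively.

The constraints are linear, and the real execution has a positive coefficient. The combination is therefore a real execution, from $\kappa^jv+(1-\kappa^j)v^*$ to $\kappa^{j+1}v+(1-\kappa^{j+1})v^*$. These executions concatenate after the run given by (1).

On round $j$, the delays differ from those of $w_j$ by at most $2\kappa^j$ times its duration in total. That duration is within constant factors of $|w_j|$, because a fixed proportion of the letters of $w_j$ are marked ticks. So the run of $\mathcal A$ has positive frequency.

At the boundaries of the rounds, every run of $\mathcal B$ eventually stays in one class occurring in $Z$. Its accepting time on round $j$ is then a vanishing proportion of the duration of that round. Each round is also negligible compared with the past, so this run has frequency $0$. We have built a counterexample.

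**Conversely, take a counterexample.** Choose integer dates $T_1<T_2<\cdots$ at which the proportion of accepting time of $\mathcal A$ is bounded away from $0$. Let $v_i$ be the valuation just after the edge taken at $T_i$. By Ramsey's theorem and compactness, we pass to a subsequence with the following properties.

- The location at $T_i$ is always $\ell$, and $T_i/T_{i+1}\to0$.
- The valuations $v_i$ converge to some $v^*$, and the order type of $(v_i,v^*)$ is constant.
- For all $i<j$, the round from $T_i$ to $T_j$ is not entirely silent, and has the same relations $R$ and $e$.

In particular, $e$ is idempotent.

Apply to all offsets an increasing piecewise linear bijection of $[0,1]$, chosen so that the coordinates of $v^*$ become multiples of $1/d$. This preserves all order constraints. It multiplies each delay by a factor lying between two positive constants. So we still have a counterexample with all the properties above.

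Put $v=v_1$, and let $P$ be the set of states of $\mathcal B$ at $T_1$. Then (1) holds.

For (2), we show that $(v,v_j)$, for large $j$, has the same order type as $(v,\kappa v+(1-\kappa)v^*)$, for small $\kappa$. Both second components are ordered like $v$. Now compare $v(x)$ with coordinate $y$ of the second component. If $v(x)\ne v^*(y)$, the outcome in both cases is that of comparing $v(x)$ with $v^*(y)$. If $v(x)=v^*(y)$, the outcome in both cases is given by the sign of $v(y)-v^*(y)$. Since $(v,v_j)\in R$, condition (2) holds.

It remains to prove (3). Consider the round from $T_i$ to $T_{i+1}$, of duration $D_i$. For some $c>0$ and all large $i$, the accepting time of $\mathcal A$ on it is at least $cD_i$.

Moreover, all paths of $\mathcal B$ on this round with endpoints in $Z$ have accepting time at most $\varepsilon_iD_i$, for some positive $\varepsilon_i\to0$. Otherwise, one class would carry paths with a fixed positive proportion of accepting time on infinitely many non-adjacent rounds. Connecting them would give a run of $\mathcal B$ with positive upper frequency, because $T_i/T_{i+1}\to0$.

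Choose $\theta$ uniformly in $(0,1)$, and replace each date $t$ by $\lceil dt-\theta\rceil/d$. This map is monotone, commutes with adding $1$, and has expectation $t$. It therefore turns the round into a path $u$ of $\mathcal G$ with the same edges and the same duration. As $i\to\infty$, the following hold.

- The path $u$ starts and ends at $(\ell,v^*)$ with probability tending to $1$, since $v_i\to v^*$ and $v^*$ is on the grid.

- The accepting time of $\mathcal A$ on $u$ is at most $D_i$ and has expectation at least $cD_i$. So it is at least $cD_i/2$ with probability at least $c/2$.

- Put $\eta=\sqrt{\varepsilon_i}$. Rounding multiplies a delay of at least $\eta$ by at most $1+1/\eta$. The other delays have expected total at most $K'\eta D_i$ after rounding. Hence
$$\mathbb E[\mathrm{cost}_Z(u)]\le d\big((1+1/\eta)\varepsilon_i+K'\eta\big)D_i=o(D_i).$$
By Markov's inequality, $\mathrm{cost}_Z(u)/D_i$ tends to $0$ in probability.

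For large $i$, some $\theta$ therefore gives a cycle $u_i\in U$ with $|u_i|_F\ge cdD_i/2$ and $\mathrm{cost}_Z(u_i)=o(D_i)$. Since $dD_i\le|u_i|\le(d+K')D_i$, these cycles form a $Z$-cheap sequence. ∎
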